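\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title{The span of the solutions of a Schubert intersection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reductions of Bercovici, Li and Timotin confine the solutions of a Schubert problem to a subspace. We show that this subspace need not be the smallest one, and we enlarge their family of dimension bounds so that it becomes sharp. Unless the problem breaks in two along a Horn equality, the dimension of the span of any $k$ solutions is an explicit minimum over Schubert problems with a unique solution. For the remaining problems we prove a structure theorem for the span.
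\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\le r<n$. A complete flag $(\mathbb E_i)_{i=0}^n$ in $\mathbb C^n$ and a set $I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$ determine a Schubert variety, whose points are the $r$-dimensional subspaces $\mathbb M$ satisfying
\[
\dim(\mathbb M\cap\mathbb E_{i_\ell})\ge\ell,\qquad \ell=1,\dots,r.
\]
A \emph{Schubert problem} asks for the common points of $s$ such varieties, defined by generic flags. Unless we say otherwise, the number $c$ of these solutions is finite and positive. For three sets $I,J,K$ it is the Littlewood-Richardson coefficient $c_{IJK}$.

Thompson and Therianos \cite{TT} found an inequality which forces all solutions into a proper subspace, and Collins and Dykema \cite{CD} proved that the resulting smaller problem has the same coefficient. Bercovici, Li and Timotin \cite[Theorem 6.2]{BLT} attached such a reduction to every rigid extremal tree measure. If the measure has weight $\omega$ and exit densities $e_\ell,f_\ell,g_\ell$, and if
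\begin{equation}\label{eq:witness}
p=\omega n-\sum_{\ell=1}^r(e_\ell i_\ell+f_\ell j_\ell+g_\ell k_\ell)>0,
\end{equation}
their theorem moves the problem to a subspace of codimension $p\omega$. For $c=1$, repetition of this step ends with the solution itself. For $c>1$, the smallest subspace that any reduction could reach is the span of all the solutions.

Our aim is to determine this span. It is natural to guess that the reductions of \cite{BLT} always reach it, but this is false. The problem
\begin{equation}\label{eq:example}
r=4,\quad n=9,\quad I=J=\{2,5,7,9\},\quad K=\{2,6,7,9\}
\end{equation}
admits none of them, and yet it has only two solutions, which therefore lie in a hyperplane.

The general bound combines this count with the earlier reductions. Call a subspace of $\mathbb C^n$ \emph{isolated} if it is one of finitely many solutions of some Schubert problem for the given flags, and \emph{rigid} if it is the only solution. For three flags, rigid subspaces are given by explicit lattice polynomials \cite{BCDLT}. A rigid subspace $\mathbb W$ meets all solutions $\mathbb M$ of our problem in the same dimension, so any $k$ distinct solutions satisfy
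\begin{equation}\label{eq:main}
\dim(\mathbb M_1+\dots+\mathbb M_k)\le
\min_{\mathbb W\text{ rigid}}\bigl\{\dim\mathbb W+k\,(r-\dim(\mathbb M\cap\mathbb W))\bigr\}.
\end{equation}
The reductions of \cite{BLT} give terms with $\mathbb W\supset\mathbb M$, while \eqref{eq:example} uses $\mathbb W=0$. Some problems require an intermediate $\mathbb W$.

Say that the problem is \emph{separated} if every isolated subspace contained in two solutions is contained in all of them. This holds when $c\le2$, and also when the Horn inequalities for the problem are strict. A problem which is not separated breaks into two problems with smaller $r$. We prove the following, for any number of flags.
\begin{enumerate}
\item For a separated problem, \eqref{eq:main} is an equality for every choice of $k$ solutions. The minimum can be calculated from the dimensions alone (Theorem \ref{thm:main}).
\item The reductions of \cite{BLT}, applied in any order, end at the smallest isolated subspace containing all the solutions. This subspace equals the span if the problem is separated and $c\ge n$ (Theorem \ref{thm:hull} and Corollary \ref{cor:large}).
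\item If a generic Schubert intersection has positive dimension, the span of each irreducible component is isolated. This case therefore reduces to the finite one (Theorem \ref{thm:components}).
\item For every problem, separated or not, the span has a filtration in which each quotient is a direct sum of images of conjugate solutions of an auxiliary problem (Theorem \ref{thm:general}).
\end{enumerate}
Equality in \eqref{eq:main} can fail without separation, and (4) does not supply a closed numerical formula in that case. Nor do we give a lattice polynomial for the span when it is not rigid.

We work with representations of an arbitrary quiver without oriented cycles, following Schofield \cite{S} and Derksen and Weyman \cite{DW}. The first assertion in (2), and part (1) of Lemma \ref{lem:factors}, are close to the theory of stable decompositions in \cite{DW}. Sottile and White \cite{SW} studied pairs of solutions. They proved double transitivity of the Galois group for $r\le3$ and for special Schubert conditions, so in those cases all pairs have spans of the same dimension. The form of \eqref{eq:main} recalls the formula of Lov\'asz \cite{L} for subspaces cut by a generic hyperplane. Our main tool, Lemma \ref{lem:glue}, is a first order argument in the spirit of the classical trisecant lemma.

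Section 2 translates Schubert problems into the language of quivers. In Section 3 we study linear relations among solutions by deforming the flags. Section 4 introduces the numerical data behind \eqref{eq:main} and constructs the space $\mathbb W$. The main theorem is proved in Section 5, where it is compared with \cite{BLT}. Section 6 treats problems which are not separated, and Section 7 contains examples.

\section{Schubert Problems and Quivers}

Let $Q$ be a quiver without oriented cycles, in which an arrow $a$ goes from $ta$ to $ha$. Representations are complex and finite dimensional, and $[A]$ is the dimension vector of $A$. The spaces $\Hom(A,B)$ and $\Ext(A,B)$ are the kernel and cokernel of
\[
d:C^0(A,B)=\bigoplus_x\Hom(A_x,B_x)\longrightarrow C^1(A,B)=\bigoplus_a\Hom(A_{ta},B_{ha}),
\]
where $(df)_a=B_af_{ta}-f_{ha}A_a$. The difference of their dimensions is a bilinear function of $[A]$ and $[B]$, denoted by $\langle A,B\rangle$. We write $A\perp B$ when both spaces vanish. For dimension vectors, $\beta\perp\gamma$ means that $A\perp B$ for some representations of these dimensions.

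There are no higher extension groups, so the equality $\Ext(A,B)=0$ passes to subrepresentations of $A$ and to quotients of $B$. It follows that the categories ${}^\perp B=\{A:A\perp B\}$ and $A^\perp=\{B:A\perp B\}$ are closed under images, kernels, cokernels, direct summands and extensions. A subrepresentation $A'$ of $A\in{}^\perp B$ satisfies $\langle A',B\rangle\ge0$, with equality exactly when $A'\in{}^\perp B$. Thus an object of ${}^\perp B$ is simple there if and only if it is stable, in the sense of King \cite{K}, for the linear form $\langle\cdot,B\rangle$. Stability is an open condition. The dual statements hold for $A^\perp$.

A point of an irreducible variety defined over $\mathbb Q$ is \emph{generic} if it lies in no proper closed subset defined over $\mathbb Q$. Any two generic points are related by a field automorphism of $\mathbb C$. Throughout the paper, $V$ is a generic point of the space $\Rep(\alpha)$ of matrix representations of dimension $\alpha$, and $\Gamma$ is the group of automorphisms of $\mathbb C$ which fix the entries of $V$. Applying $\sigma\in\Gamma$ to coordinates preserves dimensions and exact sequences, and it permutes the subrepresentations of $V$. Our dimension formulas are constructible conditions defined over $\mathbb Q$, so they also hold on a dense Zariski open set.

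A subrepresentation $U\subset V$ is \emph{isolated} if $\Hom(U,V/U)=0$. It is \emph{rigid} if $V$ has no other subrepresentation of dimension $[U]$. We recall some facts from \cite{S} and \cite{DSW}.

\begin{lem}\label{lem:generic}
Let $\alpha=\beta+\gamma$.
\begin{enumerate}
\item Every $U\subset V$ satisfies $\Ext(U,V/U)=0$. The subrepresentations of dimension $\beta$ form a smooth projective variety with tangent spaces $\Hom(U,V/U)$.
\item Isolated subrepresentations of dimension $\beta$ exist if and only if $\beta\perp\gamma$. They form one finite orbit of $\Gamma$. For each of them, the pair $(U,V/U)$ is, in suitable bases, generic in $\Rep(\beta)\times\Rep(\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
The pairs $U'\subset V'$ of dimensions $\beta$ and $\alpha$ form a vector bundle over a product of Grassmannians, which we call the incidence variety. The differential of its proper projection to $\Rep(\alpha)$ has kernel $\Hom(U',V'/U')$ and cokernel $\Ext(U',V'/U')$. Generic smoothness gives (1), and shows that the projection is dominant and generically finite exactly when $\beta\perp\gamma$. In that case every point above $V$ is generic in the incidence variety, and (2) follows.
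\end{proof}

In particular, $U$ is rigid if and only if it is isolated and fixed by $\Gamma$. When $\beta\perp\gamma$, we call $(\beta,\gamma)$ a \emph{problem}. Its \emph{solutions} are the subrepresentations $M\subset V$ of dimension $\beta$, and their number is written $c=\beta\circ\gamma$. Crawley-Boevey's formula expresses this number as a sum of products of Littlewood-Richardson coefficients; see \cite{DSW}.

Given a quotient $Y=V/X$, let $t_Y(V)$ be the sum of all $A\subset V$ with $\Hom(A,Y)=0$. It is contained in $X$, and hence it belongs to ${}^\perp Y$. The condition $\Hom(A,Y)=0$ is inherited by quotients and extensions. Therefore, for every representation $A$,
\begin{equation}\label{eq:torsion}
\Hom(A,Y)=0\quad\Longrightarrow\quad\Hom(A,V/t_Y(V))=0.
\end{equation}
In particular, $t_Y(V)$ is isolated.

For a Schubert problem we take the star quiver with a center $0$ and $s$ arms of $r$ vertices each, all arrows pointing toward the center. We set $\alpha_0=n$ and $\beta_0=r$. On the arm belonging to $I$, we set $\alpha=(i_1,\dots,i_r)$ and $\beta=(1,\dots,r)$. The maps of $V$ are injective, and this arm is the partial flag $\mathbb E_{i_1}\subset\dots\subset\mathbb E_{i_r}$.

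If $U\subset V$, the central spaces of the subrepresentations of dimension $[U]$ are the subspaces $\mathbb U$ of dimension $\dim U_0$ with $\dim(\mathbb U\cap V_x)\ge\dim U_x$ for all $x$. These are Schubert conditions, so the center of an isolated or rigid subrepresentation is an isolated or rigid subspace. The vector $\gamma=\alpha-\beta$ is nondecreasing along the arms. At a generic point $(V,M)$ of the incidence variety the maps of $V/M$ are therefore injective, which means that $M_x=M_0\cap V_x$. Thus $M\mapsto M_0$ identifies the solutions of $(\beta,\gamma)$ with those of the Schubert problem. In positive dimension it gives a bijection between irreducible components.

\section{Deformations and Relations}

Call $U\subset V$ \emph{algebraic} if it is defined over the algebraic closure of the field generated by the entries of $V$. Isolated subrepresentations and their sums are algebraic. For such $U$, the smallest closed set defined over $\mathbb Q$ which contains $(V,U)$ is \'etale over $\Rep(\alpha)$ at that point. Hence $U$ extends to an analytic family of subrepresentations $U(V')\subset V'$ for $V'$ near $V$. Inclusions between algebraic subrepresentations persist in these families, since they are closed conditions defined over $\mathbb Q$.

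For $v\in C^1(V,V)$, let $D_vU\in C^0(U,V/U)$ be the derivative of $U(V+tv)$ at $t=0$. Differentiating the condition that $U(V+tv)$ is a subrepresentation gives
\begin{equation}\label{eq:derivative}
d(D_vU)=-\bar v,
\end{equation}
where the bar denotes restriction to $U$ followed by reduction modulo $U$. If $U$ is isolated, this equation determines $D_vU$. For algebraic $U\subset X$ we also have
\begin{equation}\label{eq:compatible}
D_vU\equiv (D_vX)|_U\pmod X.
\end{equation}

\begin{lem}\label{lem:glue}
Let $U_1,\dots,U_k$ be isolated, and set $X=\sum_iU_i$ and $Y=V/X$. Let $R$ be the kernel of $\bigoplus_iU_i\to X$, and let $R_j\subset R$ consist of the relations whose $j$th component is zero. Then $\Ext(R,Y)=0$, and every morphism $R\to Y$ which vanishes on all the $R_j$ is zero.
\end{lem}

\begin{proof}
We have $\Ext(X,Y)=0$ and $R\subset X^k$, which proves the first assertion. The same vanishing shows that a morphism $\varphi:R\to Y$ extends to a morphism $(f_i):\bigoplus_iU_i\to Y$. Suppose that $\varphi$ vanishes on every $R_j$. For each $j$ there is then an element $f^{(j)}\in C^0(V,Y)$ which agrees with $f_i$ on $U_i$ for all $i\ne j$.

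Choose a linear section $h\in C^0(Y,V)$ of the quotient map. The cochain $\varepsilon=dh$ takes values in $X$, so we can write $\varepsilon=\sum_j\varepsilon_j$ with $\varepsilon_j\in C^1(Y,U_j)$. We deform $V$ in the direction
\[
v=-\sum_j\varepsilon_jf^{(j)}.
\]
Since $f_i$ is a morphism, $d(hf_i)=\varepsilon f_i$. On $U_i$ we therefore have
\begin{equation}\label{eq:key}
v+d(hf_i)=\varepsilon_i(f_i-f^{(i)}),
\end{equation}
and the right side takes values in $U_i$. By \eqref{eq:derivative}, $D_vU_i\equiv hf_i$ modulo $U_i$. By \eqref{eq:compatible}, every $f_i$ is then the restriction of the single linear map $D_vX:X\to Y$. Hence $(f_i)$ vanishes on $R$.
\end{proof}

For $k=2$ we have $R\cong U_1\cap U_2$ and $R_1=R_2=0$. We record one consequence.

\begin{cor}\label{cor:nested}
If $U\subset U'$ are both isolated, then $U\perp V/U'$.
\end{cor}

The same decomposition of $\varepsilon$ handles intersections of positive dimension.

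\begin{thm}\label{thm:components}
Let $\mathcal Z$ be a component of the variety of subrepresentations of $V$ of a given dimension. Then $X=\sum_{M\in\mathcal Z}M$ is isolated. As $\mathcal Z$ varies, $X$ runs over all the solutions of one problem.
\end{thm}

\begin{proof}
Define $Y$ and $\varepsilon$ as above. Every member of the smooth variety $\mathcal Z$ lies in $X$, so the tangent vectors at $M\in\mathcal Z$ take values in $X/M$. In other words, the map $\Hom(M,V/M)\to\Hom(M,Y)$ is zero. Since $\Ext(M,V/M)=0$, the connecting map
\[
\delta_M:\Hom(M,Y)\to\Ext(M,X/M),
\]
which sends $f$ to the class of $\varepsilon f$, is an isomorphism. These spaces have constant dimension because $\Ext(M,Y)=0$, so they form vector bundles over $\mathcal Z$.

For $e\in C^1(Y,X)$, the trace of the operator $f\mapsto\delta_M^{-1}(ef)$ is a regular function on the projective variety $\mathcal Z$, hence a constant $\tau(e)$. If $e$ takes values in one member $M$ of $\mathcal Z$, the operator vanishes at $M$, so $\tau(e)=0$. Such cochains span $C^1(Y,X)$. Thus $\dim\Hom(M,Y)=\tau(\varepsilon)=0$ for all $M\in\mathcal Z$, and consequently $\Hom(X,Y)=0$.

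Each component contains a point $M$ for which $(V,M)$ is generic in the incidence variety. Therefore $\Gamma$ is transitive on the components, and the last assertion follows from Lemma \ref{lem:generic}.
\end{proof}

\section{Rigid Splittings}

Fix a problem $(\beta,\gamma)$. A \emph{rigid splitting} is a pair of decompositions
\[
\beta=\beta'+\beta'',\qquad\gamma=\gamma'+\gamma''
\]
into dimension vectors, possibly zero, such that
\[
\beta'\perp\beta'',\quad\beta'\perp\gamma'',\quad\gamma'\perp\beta'',\quad\gamma'\perp\gamma'',
\qquad(\beta'+\gamma')\circ(\beta''+\gamma'')=1.
\]
There are finitely many rigid splittings, and they can be listed by evaluating Littlewood-Richardson coefficients.

\begin{lem}\label{lem:upper}
Given a rigid splitting, let $W\subset V$ be the subrepresentation of dimension $\beta'+\gamma'$. Then $[M\cap W]=\beta'$ for every solution $M$. Consequently, the sum of any $k$ solutions has dimension at most $\beta'+\gamma'+k\beta''$ at every vertex.
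\end{lem}

\begin{proof}
By Lemma \ref{lem:generic}, $M$ has an isolated subrepresentation $T$ of dimension $\beta'$, and $V/M$ has an isolated subrepresentation $N$ of dimension $\gamma'$. The pair $(N,M/T)$ is generic, so $\Ext(N,M/T)=0$. Hence $N$ lifts to a subrepresentation of $V/T$ which meets $M/T$ trivially. The preimage of this lift in $V$ has dimension $\beta'+\gamma'$, so it equals $W$, and it meets $M$ in $T$.
\end{proof}

To find a splitting which attains this bound, we examine composition factors.

\begin{lem}\label{lem:factors}
Let $Y$ be a quotient of $V$, and let $L$ be a composition factor of $T=t_Y(V)$ in the category ${}^\perp Y$.
\begin{enumerate}
\item If $L$ occurs more than once in $T$, then $\Ext(L,L)=0$, and $\sigma L\cong L$ for every automorphism $\sigma$ of $\mathbb C$.
\item If $L$ occurs once, there is a smallest subobject $H$ of $T$ in ${}^\perp Y$ in which $L$ occurs. It has $L$ as a quotient, and it is isolated in $V$.
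\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the variety of pairs $(V',F_\bullet)$, where $F_\bullet$ is a chain of subrepresentations of $V'\in\Rep(\alpha)$ with the dimensions of a fixed composition series of $T$. It is a vector bundle over a product of flag manifolds, and it dominates $\Rep(\alpha)$. So it has a generic point of the form $(V,F_\bullet)$. Since $T$ is isolated, we may apply an element of $\Gamma$ and assume that the last term of $F_\bullet$ is $T$.

The terms $F_j$ satisfy $\langle F_j,Y\rangle=0$, so they belong to ${}^\perp Y$. The quotients $F_j/F_{j-1}$ form a generic tuple of representations, and in particular they are stable. Thus $F_\bullet$ is a composition series of $T$. If $L$ occurs twice, the two members of a generic pair in $\Rep([L])^2$ are isomorphic to $L$. The orbit of $L$ is then dense, which means that $\Ext(L,L)=0$. The same vanishing holds for $\sigma L$, and there is only one dense orbit.

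(2) If $L$ occurs in two subobjects of $T$, it occurs in their intersection, since it occurs only once in their sum. This gives $H$. Every nonzero quotient of $H$ in ${}^\perp Y$ has $L$ as a factor, and $T/H$ does not. Therefore $L$ is a quotient of $H$, and $\Hom(H,T/H)=0$. Finally, $\Hom(H,V/T)=0$ by \eqref{eq:torsion}.
\end{proof}

The problem $(\beta,\gamma)$ is \emph{separated} if every isolated subrepresentation contained in two distinct solutions is contained in all solutions.

This condition is numerical. If $H\subset M$ is isolated in $V$, Corollary \ref{cor:nested} gives $H\perp V/M$, and hence also $H\perp M/H$. Conversely, these two relations imply that $H$ is isolated. The solutions containing $H$ correspond to the solutions of $(\beta-[H],\gamma)$ in the generic representation $V/H$. So the problem is separated if and only if
\[
\beta=\beta_1+\beta_2,\quad\beta_1\perp\beta_2,\quad\langle\beta_1,\gamma\rangle=0
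\quad\Longrightarrow\quad\beta_2\circ\gamma\in\{1,c\}.
\]
When this fails, the problem is solved by first finding $H$ and then solving a problem with fewer solutions in $V/H$. For a Schubert problem we then have $0<\dim H_0<r$, and $\langle H,\gamma\rangle=0$ forces equality in the Horn inequality given by the position of $H_0$ in $M_0$.

For a nonempty set $\Omega$ of solutions, write
\[
X_\Omega=\sum_{M\in\Omega}M,\qquad Y_\Omega=V/X_\Omega,\qquad
R_\Omega=\ker\Bigl(\bigoplus_{M\in\Omega}M\to V\Bigr).
\]

\begin{lem}\label{lem:step}
Assume that the problem is separated and that $R_\Omega\perp Y_\Omega$.
\begin{enumerate}
\item There is a rigid splitting whose subrepresentation $W$ lies in $X_\Omega$ and satisfies $X_\Omega/W=\bigoplus_{M\in\Omega}(M+W)/W$.
\item We have $R_\Omega\perp Y_{\Omega'}$ for every set of solutions $\Omega'\supset\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
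We drop the subscript $\Omega$ and put $T=t_Y(V)$. Composition factors are taken in ${}^\perp Y$. Let $L$ be a factor of $R$ and let $\sigma\in\Gamma$. We first show that $\sigma L$ is again a simple object of ${}^\perp Y$.

The projection of $R$ to $M\in\Omega$ is a subobject $T_M$ of $T$. No nonzero relation has a single nonzero component, so $R$ embeds in the direct sum of the $T_M$ with any one summand omitted. Hence $L$ occurs in at least two of the $T_M$. If $L$ occurs more than once in $T$, then $\sigma L\cong L$ by Lemma \ref{lem:factors}. Otherwise $L=H/H'$ with $H,H'\in{}^\perp Y$, where $H$ is isolated and contained in two solutions. By separation, $H$ lies in all solutions, and so does $\sigma H$. Thus $\sigma H$ and $\sigma H'$ are contained in $X$, and $\Ext(\cdot,Y)$ vanishes on both. The form $\langle\cdot,Y\rangle$ vanishes on them as well, so they belong to ${}^\perp Y$, and so does $\sigma L$. In either case $\sigma L$ is stable, hence simple.

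Let $\mathcal C$ be the class of representations having a filtration whose quotients are among the $\sigma L$, for all such $L$ and $\sigma$. It is invariant under $\Gamma$, it contains $R$, and within ${}^\perp Y$ it is closed under subobjects, quotients and extensions. The subrepresentations of $V$ which belong to $\mathcal C$ are subobjects of $T$, so there is a largest one, $W$. We claim that
\begin{equation}\label{eq:nohom}
\Hom(A,V/W)=0,\qquad A\in\mathcal C.
\end{equation}
Indeed, by \eqref{eq:torsion} the image of such a morphism lies in $T/W$. This image and its preimage in $V$ then belong to $\mathcal C$, so the image is zero. It follows that $W$ is isolated. Being fixed by $\Gamma$, it is rigid. Also, $W\subset T\subset X$.

The preimage of $W$ in $\bigoplus_{M\in\Omega}M$ is an extension of $W$ by $R$, so it belongs to $\mathcal C$. By \eqref{eq:nohom}, each of its projections lands in $W$. The preimage therefore equals $\bigoplus_{M\in\Omega}(M\cap W)$. This proves the direct sum formula in (1), and it shows that $M\cap W\in\mathcal C$ for $M\in\Omega$.

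It also shows that every factor $L$ of $R$ occurs in $W$, and then so does every $\sigma L$. By \eqref{eq:nohom},
\[
\langle\sigma L,V/W\rangle=-\dim\Ext(\sigma L,V/W)\le0.
\]
Summing over a composition series of $W$ gives $\langle W,V/W\rangle=0$, so all these numbers vanish. Thus $V/W$ belongs to $\mathcal C^\perp=\bigcap_{A\in\mathcal C}A^\perp$. So does $Y$, hence $X/W$, and hence $(M+W)/W$ for $M\in\Omega$. Since $\Gamma$ preserves $\mathcal C$ and $W$, we have $(M+W)/W\in\mathcal C^\perp$ for \emph{every} solution $M$. Taking cokernels, we obtain
\[
V/(W+X_{\Omega'})\in\mathcal C^\perp
\]
for every set $\Omega'$ of solutions. For $\Omega'\supset\Omega$ this proves (2). For $\Omega'=\{M\}\subset\Omega$ it shows that
\[
\beta'=[M\cap W],\quad\gamma'=[W/(M\cap W)],\quad\beta''=[(M+W)/W],\quad\gamma''=[V/(M+W)]
\]
is a rigid splitting, because the first two representations lie in $\mathcal C$ and the last two in $\mathcal C^\perp$.
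\end{proof}

\section{The Optimal Reduction}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $M_1,\dots,M_k$ be distinct solutions of a separated problem $(\beta,\gamma)$. Then
\[
[M_1+\dots+M_k]=\min\,(\beta'+\gamma'+k\beta''),
\]
where the minimum is over all rigid splittings, and one splitting attains it at all vertices. The subrepresentation $W$ of that splitting is contained in $M_1+\dots+M_k$, and the $M_i$ are independent modulo $W$. In particular, equality holds in \eqref{eq:main} for every separated Schubert problem.
\end{thm}

\begin{proof}
We show by induction on $|\Omega|$ that $R_\Omega\perp Y_\Omega$. If $|\Omega|=1$, then $R_\Omega=0$. If $|\Omega|>1$, the inductive hypothesis and Lemma \ref{lem:step}(2) give $\Hom(R_{\Omega\setminus\{M\}},Y_\Omega)=0$ for each $M\in\Omega$. Every morphism $R_\Omega\to Y_\Omega$ thus vanishes on all the $R_{\Omega\setminus\{M\}}$, and Lemma \ref{lem:glue} completes the induction. Lemma \ref{lem:step}(1) now provides a splitting which attains the bound in Lemma \ref{lem:upper}.

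For a Schubert problem, the center of $W$ is a rigid subspace giving equality in \eqref{eq:main}. The inequality holds for every rigid subspace $\mathbb W$. Indeed, the incidence variety remains irreducible when the partial flags are completed, so the automorphisms of $\mathbb C$ fixing the complete flags are transitive on the solutions, and they fix $\mathbb W$.
\end{proof}

Passing to dual spaces gives a statement about intersections.

\begin{cor}
Assume that every isolated subrepresentation containing two solutions contains all of them. Then any $k$ distinct solutions satisfy
\[
[V/(M_1\cap\dots\cap M_k)]=\min\,(\beta''+\gamma''+k\gamma'),
\]
where the minimum is over all rigid splittings.
\end{cor}

We next locate the reductions of \cite{BLT} among the rigid splittings. An \emph{elementary reduction} is given by a representation $S$ such that $\Ext(S,S)=0$, $S$ is simple in $M^\perp$, and $p=\langle V,S\rangle>0$. Since $\sigma S\cong S$, the choice of the solution $M$ does not matter.

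We need three known results. First, $\beta\circ\rho$ is the dimension of the space of semi-invariants of weight $\langle\beta,\cdot\rangle$ on $\Rep(\rho)$ \cite[Theorem 1]{DSW}. Second, $\beta\circ\rho=1$ implies $(j\beta)\circ\rho=1$ for all $j\ge1$; this is the generalized Fulton conjecture, proved in \cite{DW} by an argument of Belkale. Third, the projective spectrum of the ring of these semi-invariants classifies semistable representations by their stable factors \cite{K}. Together, these show that if $\beta\circ\rho=1$, all $\langle\beta,\cdot\rangle$-semistable representations of dimension $\rho$ have the same stable factors.

\begin{thm}\label{thm:hull}
For every problem there is a smallest isolated subrepresentation $\widehat X$ containing all the solutions, and it is rigid. An elementary reduction yields a rigid subrepresentation $V'\supset\widehat X$ of dimension $\alpha-p[S]$. If $V$ is replaced by $V'$, and this is repeated for as long as possible in any order, the process ends at $\widehat X$.
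\end{thm}

\begin{proof}
Consider the subrepresentations $U$ such that $\Hom(M,V/U)=0$ for every solution $M$. This family is closed under intersections. Let $\widehat X$ be its smallest member, and put $F=V/\widehat X$. Clearly $\widehat X$ contains the solutions and is fixed by $\Gamma$. The kernel of any morphism $\widehat X\to F$ belongs to the family, so $\widehat X$ is isolated, and hence rigid. By Corollary \ref{cor:nested}, the family includes every isolated $U$ containing all the solutions.

Suppose that $S$ is simple in $M^\perp$, that $\Ext(S,S)=0$, and that $q=\dim\Hom(V,S)>0$. A basis of $\Hom(V,S)=\Hom(V/M,S)$ defines a morphism $V\to S^q$, which is onto by simplicity. Let $V'$ be its kernel. Lemma \ref{lem:generic} gives $\Ext(V',S)=0$, so $\Ext(V,S)=0$ and $q=\langle V,S\rangle$. As $\langle S,S\rangle=1$, we get $V'\perp S$. Thus $V'$ is isolated and fixed by $\Gamma$, and it belongs to the family above. Since $V/V'\in M^\perp$ for all $M$, replacing $V$ by $V'$ changes neither the solutions nor $\widehat X$.

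It remains to find such an $S$ when $F\ne0$. Both $M$ and $\widehat X/M$ belong to ${}^\perp F$. Multiplication by a nonzero semi-invariant of weight $\langle\widehat X/M,\cdot\rangle$ shows that
\[
\beta\circ[F]\le[\widehat X]\circ[F]=1.
\]
Let $S=F/F'$ be a simple quotient in $M^\perp$. If $S'$ is any stable representation of dimension $[S]$, then $F'\oplus S'$ and $F$ have the same stable factors, so $S'\cong S$. The orbit of $S$ is therefore open, and $\Ext(S,S)=0$.
\end{proof}

For three flags, the reductions of \cite{BLT} also end at $\widehat X$, as we now check. Measures with integer densities have as boundary data exactly the vectors $\rho$ with $\beta\perp\rho$. Here $\rho_0$ is the weight, the exit densities are the successive differences of $\rho$ along the arms, and $\beta\circ\rho$ counts the measures with these data. The number $p$ in \eqref{eq:witness} equals $\langle\alpha,\rho\rangle$.

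Let $\rho$ come from a rigid extremal tree measure, so that $\langle\rho,\rho\rangle=1$ by \cite[Theorem 4.2]{BLT}, and take $S\in M^\perp$ of dimension $\rho$. The composition factors of $S$ give measures whose sum is, by rigidity, the given one. By extremality their dimensions have the form $t\rho$ with $0<t\le1$, and $t^2=\langle t\rho,t\rho\rangle$ is an integer. Hence $S$ is simple and $\Ext(S,S)=0$. So \eqref{eq:witness} defines an elementary reduction. The subspace constructed in \cite[Theorem 6.2]{BLT} satisfies the Schubert conditions of $\alpha-p\rho$, so it is the center of $V'$.

Conversely, an elementary reduction $S$ has an open orbit, so $\beta\circ[S]=1$ and its measure is rigid. That measure is a positive combination of rigid extremal tree measures \cite[Section 4]{BLT}, and by linearity one of these satisfies \eqref{eq:witness}.

\begin{cor}\label{cor:large}
The solutions of a separated Schubert problem with $c\ge\dim\widehat X_0$ span $\widehat X_0$. In particular, for a separated problem with three flags and $c\ge n$, the reductions of \cite{BLT} reach the span of the solutions.
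\end{cor}

\begin{proof}
Take the splitting given by Theorem \ref{thm:main} for $k=c$. If $\beta''_0>0$, the span has dimension at least $c$, and it lies in $\widehat X_0$. If $\beta''_0=0$, the span is $W_0$. The subrepresentation with spaces $W_0\cap V_x$ is then rigid and contains all the solutions, so $W_0\supset\widehat X_0$.
\end{proof}

\section{Problems Which Are Not Separated}

Theorem \ref{thm:main} builds the span in two stages: first a rigid subrepresentation, then a direct sum of conjugates. An arbitrary problem can be treated by allowing more stages.

We define \emph{accessible} subrepresentations inductively. Zero is accessible, and so is a sum of accessible subrepresentations. If $Z$ is accessible, $Z\subsetneq U\subset V$ and $\Hom(U/Z,V/U)=0$, then $U$ is accessible, and $(Z,U)$ is called a \emph{step}.

\begin{lem}\label{lem:access}
Every accessible $Z$ is algebraic, and $V/Z$ is generic in suitable bases. Lemma \ref{lem:glue} remains true for steps $(Z_i,U_i)$ if $R_j$ is taken to consist of the relations whose $j$th component lies in $Z_j$.
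\end{lem}

\begin{proof}
We prove inductively that an accessible $Z$ is algebraic and has the following property, for $v\in C^1(V,V)$ and $g\in C^0(V,V)$:
\begin{equation}\label{eq:flat}
(v+dg)|_Z=0\quad\Longrightarrow\quad D_vZ=\bar g.
\end{equation}
This passes to sums by \eqref{eq:compatible}. With $g=0$, it shows that the map $V'\mapsto V'/Z(V')$, written in a coordinate complement of $Z$, has surjective differential at $V$. So $V/Z$ is generic.

For a step $(Z,U)$, it follows that $U$ is algebraic. Suppose that $v+dg$ vanishes on $Z$ and maps $U$ into $U$. By \eqref{eq:derivative}, $D_vU-\bar g$ is a morphism $U\to V/U$. It vanishes on $Z$ by \eqref{eq:flat} and \eqref{eq:compatible}, and hence it is zero. In particular, $U$ satisfies \eqref{eq:flat}.

In the proof of Lemma \ref{lem:glue} we can now choose $f^{(j)}$ to agree also with $f_j$ on $Z_j$. The right side of \eqref{eq:key} then vanishes on $Z_i$. The preceding paragraph, applied to a linear extension $g$ of $hf_i$, gives $D_vU_i\equiv hf_i$ modulo $U_i$. The rest of that proof is unchanged.
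\end{proof}

\begin{thm}\label{thm:general}
Let $X$ be the sum of all the solutions of an arbitrary problem. There are accessible subrepresentations $0=X^0\subset\dots\subset X^q=X$ fixed by $\Gamma$, and steps $(Z^j,U^j)$ with $Z^j\subset X^{j-1}$, such that
\[
X^j/X^{j-1}=\bigoplus_{(Z,U)}(U+X^{j-1})/X^{j-1},\qquad j=1,\dots,q,
\]
where $(Z,U)$ runs over the whole $\Gamma$-orbit of $(Z^j,U^j)$.
\end{thm}

\begin{proof}
Let $X'\subsetneq X$ be accessible and fixed by $\Gamma$. Call a step $(Z,U)$ \emph{useful} if $Z\subset X'$, $U\subset X$ and $U\not\subset X'$. For instance, $(0,M)$ is useful for each solution $M$. Consider the useful steps for which the total dimension of $Z$ is largest. Among them, choose one for which $U/Z$ is rigid in $V/Z$ if this is possible, and otherwise one for which the total dimension of $U$ is smallest. It suffices to show that the conjugates of this step are independent modulo $X'$, since we may then add them to $X'$ and repeat.

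Take a finite list of steps $(Z_i,U_i)$. Some of them, called marked, are distinct conjugates of the chosen step, and the others satisfy $U_i\subset X'$. Put $E=\sum_iU_i$, and let $A$ be the largest accessible subrepresentation of $E\cap X'$. It contains every $Z_i$ and every unmarked $U_i$. We claim that all components of every relation among the $U_i$ lie in $A$. Since $X'$ can be written as a sum of unmarked $U_i$, this implies the required independence.

We use induction on the multiset of total dimensions of the $U_i$, where a multiset decreases when one entry is replaced by finitely many smaller ones. Replace the $j$th step by unmarked steps whose second terms add up to $Z_j$. The inductive hypothesis proves the claim for the relations in $R_j$. By Lemma \ref{lem:access}, the image $\overline R$ of $R$ in $\bigoplus_i(U_i+A)/A$ therefore satisfies $\Hom(\overline R,Y)=0$, where $Y=V/E$.

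Assume that $\overline R\ne0$. Its components lie in $T=t_Y(V/A)$, so $T\ne0$ and $\overline R\in{}^\perp Y$. By the maximality of $A$, every nonzero isolated subrepresentation $U'/A$ of $V/A$ which lies in $E/A$ gives a useful step $(A,U')$. This applies to $T$, so our choice of $Z$ forces $A=Z_i$ for all marked $i$.

A simple subobject $L$ of $\overline R$ embeds in at least two of the marked $U_i/A$, with images in $T$. These $U_i/A$ are distinct and have the same dimension. Hence the chosen $U/Z$ is not rigid, and no useful step $(A,U')$ has $U'/A$ rigid.

Now apply Lemma \ref{lem:factors} to the generic representation $V/A$. If $L$ occurs once in $T$, its two images coincide and are isolated. This gives a useful step with a smaller $U$, contrary to our choice. Otherwise $\Ext(L,L)=0$. The sum $B$ of the images of all morphisms $L\to V/A$ lies in $T$ and is a direct sum of copies of $L$. Thus $\Ext(L,B)=0$, which gives $\Hom(L,(V/A)/B)=0$, and so $B$ is isolated. Since $\sigma L\cong L$ for all $\sigma$, it is rigid in $V/A$. This is again a contradiction. Therefore $\overline R=0$.
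\end{proof}

\section{Some Examples}

We use a simple test. If $S\in M^\perp$ and $P$ is a quotient of $M$, then $\Hom(P,S)=0$, so $\langle P,S\rangle\le0$. Hence no elementary reduction applies if, for some real $t$, the vector $\alpha-t\beta$ is a nonnegative combination of dimensions of quotients of $M$. For a Schubert problem, the simple representation at each vertex of an arm is such a quotient.

Consider first \eqref{eq:example}. Its coefficient counts Littlewood-Richardson tableaux of shape $(5,4,4,1)/(4,2,1)$ and content $(4,2,1)$. There are two, with rows $1,11,122,3$ and $1,12,123,1$. The vector $\alpha-2\beta$ equals $1$ at the center, and its arms are
\[
(0,1,1,1),\qquad(0,1,1,1),\qquad(0,2,1,1).
\]
Dividing $M_0$ by the hyperplane spanned by the first lines of its three flags gives a quotient of $M$ with all arms equal to $(0,1,1,1)$. The test applies, so none of the reductions of \cite{BLT} is available.

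The same remains true when $\gamma$ is replaced by $q\gamma$, because $\langle\beta+q\gamma,S\rangle=q\langle\gamma,S\rangle$. Then $n=5q+4$. Ikenmeyer \cite{I} proved that a Littlewood-Richardson coefficient equal to $2$ becomes $q+1$ under stretching by $q$; see also \cite{Sh}. The solutions therefore span at most $4(q+1)=n-q$ dimensions. Thus the span can have arbitrarily large codimension in the space at which the reductions of \cite{BLT} stop.

Our second example needs an intermediate $\mathbb W$. Take $r=3$, $n=12$ and six flags, with the set $\{3,5,12\}$ once, $\{7,10,12\}$ twice, and $\{9,10,12\}$ three times. Let $\mathbb W=\mathbb E_5$ belong to the first flag. The plane $\mathbb T=\mathbb M\cap\mathbb W$ must meet $\mathbb E_3$, as well as the three-dimensional space $\mathbb F_{10}\cap\mathbb W$ of each of the other five flags. There are five such planes. Each determines $\mathbb M$ as the intersection of two spaces $\mathbb T+\mathbb F_7$ and three spaces $\mathbb T+\mathbb F_{10}$, so $c=5$.

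The test applies with $t=5/2$. Indeed, if $P$ is the quotient of $M$ with center $\mathbb M/\mathbb T$ and injective maps, then $\alpha-\frac52\beta-\frac92[P]$ is nonnegative and vanishes at the center. So elementary reductions give only the bound $12$ for the span, and the zero subspace gives $15$. The rigid subspace $\mathbb W$ gives $5+5\cdot1=10$.

Finally, separation cannot be omitted from Theorem \ref{thm:main}. In Derksen's problem, described in \cite{V}, the set $\{3,4,7,8\}$ is imposed four times in $\mathbb C^8$. The six solutions are the sums of two out of four independent planes. Some pairs of solutions span six dimensions and others span eight, so the dimension is not a function of $k$.

For general quivers the formula can fail even when $k=c$. Take the disjoint union of two copies of \eqref{eq:example}, so that $c=4$, and let $N\le8$ be the dimension of the span at the first center. At that vertex a rigid splitting gives a value $w+4b$, where $w+2b\ge N$ by Lemma \ref{lem:upper}. If $b>0$, this value exceeds $N$. If $b=0$, then $w=9$ by the argument in Corollary \ref{cor:large}. The minimum is therefore larger than $N$.

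\begin{thebibliography}{99}

\bibitem{BCDLT} H. Bercovici, B. Collins, K. Dykema, W. S. Li and D. Timotin, \emph{Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor}, J. Funct. Anal. 258 (2010), 1579--1627.

\bibitem{BLT} H. Bercovici, W. S. Li and D. Timotin, \emph{A family of reductions for Schubert intersection problems}, J. Algebraic Combin. 33 (2011), 609--649. Numbering follows arXiv:0909.0908.

\bibitem{CD} B. Collins and K. Dykema, \emph{On a reduction procedure for Horn inequalities in finite von Neumann algebras}, Oper. Matrices 3 (2009), 1--40.

\bibitem{DSW} H. Derksen, A. Schofield and J. Weyman, \emph{On the number of subrepresentations of a general quiver representation}, J. London Math. Soc. 76 (2007), 135--147.

\bibitem{DW} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011), 1061--1131.

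\bibitem{I} C. Ikenmeyer, \emph{Small Littlewood-Richardson coefficients}, J. Algebraic Combin. 44 (2016), 1--29.

\bibitem{K} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem{L} L. Lov\'asz, \emph{Flats in matroids and geometric graphs}, in Combinatorial Surveys, Academic Press, 1977, 45--86.

\bibitem{S} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem{Sh} C. Sherman, \emph{Quiver generalization of a conjecture of King, Tollu, and Toumazet}, arXiv:1603.05626.

\bibitem{SW} F. Sottile and J. White, \emph{Double transitivity of Galois groups in Schubert calculus of Grassmannians}, arXiv:1312.5987.

\bibitem{TT} R. C. Thompson and S. Therianos, \emph{On a construction of B. P. Zwahlen}, Linear and Multilinear Algebra 1 (1973/74), 309--325.

\bibitem{V} R. Vakil, \emph{Schubert induction}, Ann. of Math. 164 (2006), 489--512.

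\end{thebibliography}

\end{document}
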